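# Unbiased importance sampling at canonical cost for every Lévy process

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ben Alaya, Hajji and Kebaier proved a central limit theorem for an adaptive importance sampling Romberg estimator of $\mathbb EF(L_T)$, where $L$ is a Lévy process. Their estimator is biased, and its cost at accuracy $\delta$ grows faster than $\delta^{-2}$. We construct an unbiased estimator with finite variance and finite expected cost for every Lévy process in $\mathbb R^d$ and every weighted-Lipschitz $F$ satisfying a second-moment condition. The cost is therefore $O(\delta^{-2})$, with no assumption on the small jumps. For Lipschitz $F$ the bounds are uniform over Lévy measures and polynomial in $d$. Under Orey's condition, $F$ need only be measurable. The adaptive version satisfies a centred central limit theorem, whose variance can be brought down to that of optimally tilted exact sampling. We also obtain cost $O(\delta^{-2})$ for Lipschitz functions of the position and supremum, for every Blumenthal–Getoor index below 2.

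## 1. Introduction

Let $X=L_T$ have Lévy triplet $(\gamma,\Gamma,\nu)$ on $\mathbb R^d$; we absorb $T$ into the triplet. Put
$$\Sigma_\varepsilon=\int_{|x|\le\varepsilon}xx^\top\nu(dx),\qquad \sigma^2(\varepsilon)=\operatorname{tr}\Sigma_\varepsilon ,$$
and let $\beta\in[0,2]$ be the Blumenthal–Getoor index. We wish to compute $\mathbb EF(X)$ with root mean square error $\delta$.

### Previous results

The main theorem of [3] (Theorem 5.4 of the arXiv version) assumes $F\in C^1$, a weak-error expansion, a nondegenerate Gaussian limit for the small jumps, and $\sigma(\varepsilon)/\sigma(\varepsilon^b)\to0$ for a parameter $b\in(0,1)$. The normalised error then converges to $\mathcal N(C_F,V_*+\tilde\sigma^2)$. Here $V_*$ is the variance of optimally tilted exact sampling, while $C_F$ and $\tilde\sigma^2$ are caused by truncating the jumps.

The known costs for general-purpose methods are as follows. We state them for stable-like pure-jump processes and ignore logarithms and arbitrarily small powers.

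| Method | Setting | Cost |
|---|---|---|
| Statistical Romberg [3] | $C^1$ payoffs | $\delta^{-2-\beta^2/(2-\beta)}$ |
| Multilevel truncation [9] | Lipschitz path functionals | $\delta^{-\max(2,\,2\beta/(2-\beta))}$ |
| Gaussian correction [8] | same, with uniform ellipticity | $\delta^{-\max(2,\,6\beta/(4-\beta))}$ |
| Stick-breaking Gaussian [12] | $d=1$, locally Lipschitz in position and supremum | $\delta^{-\max(2,\,2\beta)}$ |

For $d=1$, the coupling of [11] gives level variance about $\varepsilon^{2-\beta/2}$ with $\varepsilon^{-\beta}$ jumps. Given its endpoint coupling, this extends the canonical cost $\delta^{-2}$ to $\beta<4/3$.

Moment matching [6, 16, 20] gives high-order bias under regularity assumptions on $F$ or $\nu$. With plain Monte Carlo it brings the exponent close to 2, but not to 2. Exact samplers exist for particular families, such as certain nonnegative laws [5] and, recently, tempered stable laws of infinite variation [14]. I know of no earlier Monte Carlo result giving canonical cost for all Lévy measures.

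### Cost model

We use the real-number model. An *ellipsoid* is a set $\{x:x^\top B^{-1}x\le1\}$ with $B$ positive definite. One *step* is an evaluation of $F$ or of an elementary function, a uniform or Gaussian draw, a $d\times d$ matrix operation (including diagonalisation), or one of the following, for ellipsoids $E'\subset E$:

1. computing $\nu(E^c)$, $\int x(1_E-1_{|x|\le1})\,d\nu$ or $\int_Exx^\top d\nu$;
2. sampling from the normalised restriction of $\nu$ to $E^c$;
3. sampling from the normalised restriction of the finite measure $(v\cdot x)^2\nu(dx)$ to $E$ or to $E\setminus E'$.

For balls, items 1 and 2 are what the usual Gaussian approximation of small jumps requires. Item 3 is additional. If $d=1$ or the coordinates are independent, all three reduce to one-dimensional operations on intervals. For CGMY, item 3 amounts to sampling truncated gamma laws. We never evaluate the density or the characteristic function of $X$.

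### New results

A positive function $w$ is *submultiplicative* if $w(y+z)\le w(y)w(z)$. Assume that $F$ is Borel and that, for a continuous submultiplicative $w\ge1$,
$$|F|\le Hw,\qquad \mathbb Ew(X)^2<\infty. \tag{F0}$$
We sometimes also assume
$$|F(y+z)-F(y)|\le H|z|\,w(y)w(z). \tag{F1}$$
The weight $w=1+|y|$ covers Lipschitz $F$. The weight $w=\exp(\max_iy_i^+)$ covers the payoffs $f(e^{y_1},\dots,e^{y_d})$ with $f$ Lipschitz, which are those used in [3]. We consider three cases.

* **(A)** (F1) holds, and $\nu$ is arbitrary.
* **(B)** (F1) holds, and $\int_0^1\sqrt{\nu(|x|>r)}\,dr<\infty$.
* **(C)** Orey's condition holds: $\Gamma+\Sigma_\varepsilon\succeq c_0\varepsilon^{2-\alpha}I$ for all $\varepsilon\le1$, for some $c_0,\alpha>0$.

Case (B) is listed separately because in cases (B) and (C) the algorithm uses only balls. Let $X_N$ be obtained from $X$ by replacing the compensated jumps in the $N$th cut-off set, specified below, by a Gaussian vector with the same covariance.

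**Theorem 1.** *In each of the cases (A), (B), (C), and for every $N\ge0$, one can simulate a square-integrable variable $R_N$ at finite expected cost such that*
$$\mathbb E[F(X_N)+R_N]=\mathbb EF(X),\qquad \lim_{N\to\infty}\mathbb ER_N^2=0 .$$
*Moreover, there is an absolute constant $c$ with the following property. If $F$ is Lipschitz and $\mathbb E|X|^2<\infty$, the estimator $F(X_0)+R_0$ of case (A) uses at most five values of $F$ and at most $cd$ steps on average, and*
$$\operatorname{Var}\big(F(X_0)+R_0\big)\le c\,d^{18}\operatorname{Lip}(F)^2\,\mathbb E|X-\mathbb EX|^2. \tag{1}$$

For importance sampling, let $\Theta\subset\mathbb R^d$ be compact and convex, and assume
$$\mathbb Ee^{\theta\cdot X}+\mathbb E[w(X)^4e^{-2\theta\cdot X}]<\infty\quad\text{for all $\theta$ in a neighbourhood of }\Theta. \tag{2}$$
Set
$$\kappa_N(\theta)=\log\mathbb Ee^{\theta\cdot X_N},\qquad v_N(\theta)=\mathbb E\big[F(X_N)^2e^{-\theta\cdot X_N+\kappa_N(\theta)}\big],$$
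and define $\kappa$ and $v$ in the same way from $X$. Put $V_*=\min_\Theta v-(\mathbb EF(X))^2$. As in [3], we allow evaluation of $\kappa_N$ and $\nabla\kappa_N$, the projection $\Pi_\Theta$, and simulation of the Esscher transform of $X_N$. The latter is again Gaussian plus compound Poisson.

Start from $\theta_0\in\Theta$. At stage $k$, draw independently $Y_k$ from the $\theta_{k-1}$-Esscher transform of $X_N$, a copy $Y_k'$ of $X_N$, and a copy $R_{N,k}$ of $R_N$. Define
$$\theta_k=\Pi_\Theta\big(\theta_{k-1}-k^{-1/2}h_N(\theta_{k-1},Y_k')\big),\qquad h_N(\theta,y)=(\nabla\kappa_N(\theta)-y)F(y)^2e^{-\theta\cdot y+\kappa_N(\theta)},$$
$$\hat I_{n,N}=\frac1n\sum_{k=1}^n\Big(F(Y_k)e^{-\theta_{k-1}\cdot Y_k+\kappa_N(\theta_{k-1})}+R_{N,k}\Big).$$

**Theorem 2.** *Assume (2) and one of (A), (B), (C). Then $\hat I_{n,N}$ is unbiased. For fixed $N$ it has expected cost $O(n)$, and*
$$\sqrt n\,\big(\hat I_{n,N}-\mathbb EF(X)\big)\Rightarrow\mathcal N(0,V_N),\qquad\text{where }\lim_{N\to\infty}V_N=V_* .$$
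*If $N=N(n)\to\infty$, the limit law is exactly $\mathcal N(0,V_*)$. Hence this law is attainable at expected cost $O(na_n)$ for any prescribed $a_n\to\infty$.*

The last result addresses the question about path-dependent payoffs raised at the end of [3].

**Theorem 3.** *Let $L$ be a real Lévy process with $\mathbb EL_1^2<\infty$ and $\beta<2$, and let $f:\mathbb R^2\to\mathbb R$ be Lipschitz. Then $\mathbb Ef(L_1,\sup_{t\le1}L_t)$ has an unbiased estimator with finite variance and finite expected cost.*

**Comparison with [3].** Case (B) contains every $\nu$ with $\beta<2$. It also contains every $\nu$ allowed in the main theorem of [3]. Indeed, if $\sigma(\varepsilon)/\sigma(\varepsilon^b)\to0$, the ratio test gives $\sum_jb^{-j}\sigma(\exp(-b^{-j}))<\infty$, so $\sum_k\sigma(2^{-k})<\infty$. The integral condition in (B) then follows from
$$\sqrt{\nu(2^{-n}<|x|\le1)}\le\sum_{k<n}2^{k+1}\sigma(2^{-k}).$$
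Our conditions on $F$ are pointwise growth bounds, whereas [3] uses differentiability and moment bounds along the approximations. The constants here, including the exponent in (1), are not optimised.

**Optimality of the exponent.** We recall Bakhvalov's argument [2]. Suppose $X$ has a density bounded below on a cube. Split the cube into $M\ge2n$ equal subcubes, with $M\asymp n$, and put a bump with an independent random sign on each. An algorithm using $n$ values of $F$ on average misses at least $M/2$ signs on average. Its worst-case error is therefore at least of order $n^{-1/2}$ for bounded $F$, and $n^{-1/2-1/d}$ for 1-Lipschitz $F$. So the cost exponent 2 is optimal in case (C), and is the best dimension-independent exponent in cases (A) and (B).

**Method and credit.** We use the Gaussian approximation of small jumps [1, 7], Edgeworth corrections, Gaussian integration-by-parts weights as in [4], and randomised debiasing [17, 18]. The main new ingredient is Proposition 7, which constructs ellipsoidal cut-offs for which the corrections are summable for every $\nu$. Its use of covariance-adapted ellipsoids is in the spirit of outlier removal [10].

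## 2. A telescoping identity

Choose $\rho>0$ such that
$$\rho^{-2}\operatorname{tr}\Gamma+\int(1\wedge|x|^2/\rho^2)\,d\nu\le1 .$$
Any large $\rho$ works. For (1) we take $\rho^2=\mathbb E|X-\mathbb EX|^2$, the case of constant $X$ being trivial. After rescaling, assume $\rho=1$.

Below, $c$ denotes absolute constants. Constants $K$ may depend on the data, but not on the indices $n,N,j$ or the parameters $r,s$. The vectors $G,G'$ are independent standard normals.

Fix positive definite matrices $I=B_0\succeq B_1\succeq\cdots$ tending to $0$. Put
$$E_n=\{x:x^\top B_n^{-1}x\le1\},\qquad\mu_n=\nu|_{E_n},\qquad\pi_n=\mu_n-\mu_{n+1},$$
and, for $0\le r\le1$,
$$\mu_{n,r}=\mu_{n+1}+r\pi_n,\qquad S_{n,r}=\Gamma+\int xx^\top d\mu_{n,r}.$$
Let $Z_{n,r}$ be $X$ with two parts removed: its Gaussian part, and the compensated jumps of intensity $\mu_{n,r}$. To simulate it, draw the jumps outside $E_{n+1}$, delete each one lying in $E_n$ with probability $r$, and add the drift. Put
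$$X_{n,r}=Z_{n,r}+S_{n,r}^{1/2}G .$$
We omit $r$ when $r=1$; the index $(n,0)$ is the same as $n+1$. Note that $S_0\preceq I$.

**Lemma 4.** *Let $u$ be continuous and submultiplicative, with $\mathbb Eu(X)<\infty$. Then $\mathbb Eu(Z_{n,r})$ and $\mathbb Eu(X_{n,r})$ are bounded uniformly in $n$ and $r$.*

*Proof.* Submultiplicativity gives $u(z)\le Ke^{K|z|}$. Write $X=Z_0+V$ with independent summands. By Fubini, $\mathbb Eu(Z_0+v)<\infty$ for some $v$, and hence $\mathbb Eu(Z_0)<\infty$. Each variable in the statement is, in law, $Z_0$ plus an independent centred infinitely divisible vector with covariance at most $I$ and jumps bounded by 1. The cumulant function of such a vector is at most $|\theta|^2e^{|\theta|}$, so its exponential moments are uniformly bounded. ∎

Let $\varphi$ be the characteristic function of $X$, and put
$$e_x(\xi)=e^{i\xi\cdot x}-1-i\xi\cdot x+\tfrac12(\xi\cdot x)^2,\qquad D_{n,r}(\xi)=\int e_x(\xi)\,\mu_{n,r}(dx).$$
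Then $X_{n,r}$ has characteristic function $\varphi e^{-D_{n,r}}$. Take $m=6$ in cases (A) and (B), and $m=\lceil2/\alpha\rceil$ in case (C). Define
$$U_n=\varphi\,e^{-D_n}\sum_{k=0}^m\frac{D_n^k}{k!}.$$
Since $D_n\to0$ pointwise, $U_n\to\varphi$. The derivative of $e^{-z}\sum_{k\le m}z^k/k!$ is $-e^{-z}z^m/m!$, so
$$U_{n+1}-U_n=\frac1{m!}\int_0^1\varphi\,e^{-D_{n,r}}\,D_{n,r}^m\Big(\int e_x\,\pi_n(dx)\Big)\,dr. \tag{3}$$

## 3. Random weights

Suppose $S_{n+1}+s^2I$ is invertible. Let $\Lambda_n(s)$ be the least $\Lambda$ such that
$$B_n\preceq\Lambda\,(S_{n+1}+s^2I).$$
It measures the unresolved jumps against the available Gaussian smoothing. Put
$$\Phi(\Lambda)=\Lambda^{1/4}(1\wedge\Lambda)^{m/2}.$$

**Lemma 5.** *Let $s\in[0,1]$, with $S_{n+1}+s^2I$ invertible. In $O_m(1+\nu(E_{n+1}^c))$ expected steps one can simulate $(W,Y,Z)$ such that*
$$\mathbb E[We^{i\xi\cdot Y}]=e^{-s^2|\xi|^2/2}\,(U_{n+1}-U_n)(\xi). \tag{4}$$
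*The construction uses auxiliary variables $\mathcal G$ and a standard normal $G$ independent of $(\mathcal G,Z)$. Given $\mathcal G$, the vector $Z$ has the law of some $Z_{n,r}$. The weight $W$ is a function of $(\mathcal G,G)$, and*
$$\mathbb E[W\mid\mathcal G]=0,\qquad \mathbb E[W^4\mid\mathcal G]^{1/4}\le c_md^{m+1}\Phi(\Lambda_n(s)),\qquad |Y-Z|\le\sqrt2\,|G|+m+1. \tag{5}$$
*There is also a "starred" triple with the same properties, with $U_{n+1}-U_n$ replaced by $U_n-\varphi e^{-D_n}$ and $\Phi(\Lambda)$ replaced by $(1\wedge\Lambda)^{1/2}$.*

*Proof.* Write $\Lambda=\Lambda_n(s)$, $C_r=S_{n,r}+s^2I$, $|x|_r^2=x^\top C_r^{-1}x$ and $\omega(t)=t^2\wedge t^3$. For $x\in E_n$ we have $|x|_r^2\le|x|_0^2\le\Lambda$.

*Step 1: fixed jumps.* Let $\phi$ be the standard normal density, and put
$$\mathsf H(\cdot\,;a_1,\dots,a_l)=(-1)^l\phi^{-1}\partial_{a_1}\cdots\partial_{a_l}\phi .$$
Integration by parts gives
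$$\mathbb E\big[\mathsf H(G;a_1,\dots,a_l)e^{i\xi\cdot C_r^{1/2}G}\big]=e^{-\xi^\top C_r\xi/2}\prod_{q\le l}(i\xi\cdot C_r^{1/2}a_q).$$
For $l\ge1$, the variable $\mathsf H(G;a_1,\dots,a_l)$ has mean zero. It is multilinear in the $a_q$, and is a fixed polynomial in the quantities $a_q\cdot G$ and $a_q\cdot a_{q'}$. Its $L^4$ norm is therefore at most $c_l\prod|a_q|$, in every dimension.

On $[0,1]$ define the measures
$$\tau_3(dt)=\tfrac12(1-t)^2dt,\qquad\tau_2(dt)=(1-t)\,dt-\tfrac12\delta_0(dt).$$
Both have total variation at most 1. By Taylor's formula,
$$e_x(\xi)=(i\xi\cdot x)^l\int e^{it\xi\cdot x}\,\tau_l(dt),\qquad l=2,3 .$$

Given $r$ and between 1 and $m+1$ points $x_q\in E_n$, take $l_q=3$ if $|x_q|_r\le1$ and $l_q=2$ otherwise. Draw independent $t_q$ from the normalised measures $|\tau_{l_q}|$. Let $W'$ be $\mathsf H(G;\dots)$, with the argument $C_r^{-1/2}x_q$ repeated $l_q$ times, multiplied by the total variation of each $\tau_{l_q}$ and by its sign at $t_q$. Draw $Z\sim Z_{n,r}$ and put
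$$Y=Z+C_r^{1/2}G+\sum_qt_qx_q .$$
Then, conditionally on $r$ and the $x_q$,
$$\mathbb E[W'e^{i\xi\cdot Y}]=e^{-s^2|\xi|^2/2}\,\varphi e^{-D_{n,r}}\prod_qe_{x_q}. \tag{6}$$
Let $\mathcal G$ consist of $r$, the $x_q$ and the $t_q$. Given $\mathcal G$, the $L^4$ norm of $W'$ is at most $c_m\prod_q\omega(|x_q|_r)$. The bound on $|Y-Z|$ follows from $C_r\preceq2I$ and $|x_q|\le1$.

*Step 2: the factors $D_{n,r}$.* Let $z_r=\int|x|_r^2\,d\mu_{n,r}\le d$. Given $r$, draw $x_1,\dots,x_m$ independently from $|x|_r^2\mu_{n,r}(dx)/z_r$. This is a mixture of laws from item 3 of the cost model. The importance factor of $x_q$ is $z_r/|x_q|_r^2$, and
$$\omega(|x_q|_r)\,z_r/|x_q|_r^2\le d\,(1\wedge\Lambda)^{1/2}. \tag{7}$$

*Step 3: the integral over $dr\,\pi_n(dx)$.* Diagonalise $C_0^{-1/2}(S_n-S_{n+1})C_0^{-1/2}$, with eigenvalues $b_i\ge0$. This gives linear forms $y_1,\dots,y_d$ satisfying
$$|x|_r^2=\sum_i\frac{y_i(x)^2}{1+rb_i},\qquad\int y_i^2\,d\pi_n=b_i .$$
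Put $g(r,x)=\sum_iy_i(x)^2(1+rb_i)^{-5/4}$. On $E_n$ we have $\sum_iy_i(x)^2\le\Lambda$, so Jensen's inequality gives
$$\omega(|x|_r)\le|x|_r^{5/2}\le\Lambda^{1/4}g(r,x).$$
Also
$$z:=\int_0^1\!\!\int g\,d\pi_n\,dr=4\sum_i\big(1-(1+b_i)^{-1/4}\big)\le4d .$$
Draw $(r,x_0)$ from $g(r,x)\,dr\,\pi_n(dx)/z$. To do so, choose $i$, draw $r$ by inversion, and draw $x_0$ by item 3. The importance factor $z/g$ satisfies
$$\omega(|x_0|_r)\,z/g(r,x_0)\le4d\,\Lambda^{1/4}. \tag{8}$$

*Conclusion.* Perform Step 3, then Step 2, then Step 1. Let $W$ be $W'/m!$ times the $m+1$ importance factors. If a normalising constant vanishes, so does the corresponding integral, and we take $W=0$ and $Y=Z$. Now (3) and (6) give (4), while (7) and (8) give (5).

For the starred triple, take $r=1$ and omit Step 3. Choose $k$ uniformly in $\{1,\dots,m\}$, use $k$ points in Step 2, and replace $1/m!$ by $m/k!$. ∎

By (5), $w(Y)\le Kw(Z)e^{K|G|}$. Conditional independence, Cauchy–Schwarz and Lemma 4 give
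$$\|W\,w(Y)\|_2\le K\,\Phi(\Lambda_n(s)), \tag{9}$$
and the corresponding starred bound.

For fixed $s$ and $N$, write $(W_n,Y_n)$ for the variables at level $n$, and $(W_*,Y_*)$ for the starred variables at level $N$.

**Lemma 6.** *If $\sum_{n\ge N}\Phi(\Lambda_n(s))<\infty$, then for every Borel $g$ with $|g|\le Kw$,*
$$\mathbb Eg(X+sG)-\mathbb Eg(X_N+sG)=\mathbb E[W_*g(Y_*)]+\sum_{n\ge N}\mathbb E[W_ng(Y_n)],$$
*where on the left $G$ is independent of $X$ and $X_N$.*

*Proof.* By (9), the signed measures $\mathbb E[W_n;Y_n\in\cdot\,]$ are summable in $w$-weighted total variation. By (4), their sum together with the starred term has Fourier transform $e^{-s^2|\xi|^2/2}(\varphi-\varphi e^{-D_N})$. A finite signed measure is determined by its Fourier transform. ∎

## 4. Choosing the cut-offs

Define
$$c_n=2^{n/(3d)}+\nu(E_{n+1}^c),\qquad\mathcal S_N=\sum_{n\ge N}\sqrt{c_n}\int_0^\infty\Phi(\Lambda_n(s))\,ds .$$
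In cases (A) and (B) we need $\mathcal S_0<\infty$.

In cases (B) and (C) we use the balls given by $B_n=4^{-n}I$. Then $\Lambda_n(s)\le4^{-n}/s^2$. For $m=6$ the integral above is thus at most $c2^{-n}$, and $\mathcal S_0<\infty$ in case (B).

In case (A) we let the cut-offs adapt to $\nu$. Start with $A_0=I$ and $t_0=3$. Given $A_n$ and $t_n$, put $B_n=A_n^{-1}$, which determines $S_n$, and set
$$M_n=S_n+B_n+t_n^{-2}I,\qquad Q_n=B_n^{1/2}M_n^{-1}B_n^{1/2},\qquad h_n=1/\|Q_n\|,$$
$$A_{n+1}=A_n+h_nM_n^{-1},\qquad t_{n+1}=t_n+h_n. \tag{10}$$
Here $\|\cdot\|$ is the operator norm. Each iteration takes $O(1)$ steps.

**Proposition 7.** *For every normalised triplet, the recursion (10) gives $B_n\downarrow0$ and $\mathcal S_0\le c\,d^{3/2}$.*

*Proof. Step 1: elementary bounds.* The matrices $B_n$, $S_n$ and $M_n$ decrease, and $B_n\preceq M_n\preceq3I$. Induction in (10) gives
$$\tfrac13t_nI\preceq A_n\preceq t_nM_n^{-1}\preceq t_n^3I .$$
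Consequently
$$t_n^{-1}I\preceq Q_n\preceq I,\qquad h_n\ge1,\qquad t_n\ge n+3,\qquad B_n\preceq3t_n^{-1}I. \tag{11}$$
Next, $A_{n+1}=A_n^{1/2}(I+h_nQ_n)A_n^{1/2}$ and $\|h_nQ_n\|=1$. Hence $A_{n+1}\preceq2A_n$ and $\det A_{n+1}\ge2\det A_n$. Since $\det A_n\le t_n^{3d}$, we get
$$B_n\preceq2B_{n+1},\qquad t_n\ge2^{n/(3d)}. \tag{12}$$

*Step 2: the number of jumps.* Let $\mathfrak m_n=\int(1\wedge x^\top A_nx)\,d\nu$. Then $\mathfrak m_0\le1$ and
$$\mathfrak m_{n+1}-\mathfrak m_n\le h_n\int_{E_n}x^\top M_n^{-1}x\,d\nu\le h_n\operatorname{tr}(M_n^{-1}S_n)\le dh_n .$$
Thus $\nu(E_n^c)\le\mathfrak m_n\le dt_n$, and
$$c_n\le2d\,t_{n+1}. \tag{13}$$

*Step 3: a potential estimate.* For $u>0$, let $\lambda_n(u)$ be the least $\lambda$ such that $B_n\preceq\lambda\,(M_n+u^2t_n^{-1}I)$. We claim that
$$\sum_{n\ge0}\lambda_n(u)^2\le4d\log(1+3/u^2)+1. \tag{14}$$
Put $\Xi_n=t_nB_n$ and $\psi_n=\log\det(I+u^{-2}\Xi_n)\ge0$. We drop the index $n$ where possible. By (10),
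$$\Xi_n-\Xi_{n+1}=\Xi^{1/2}P\,\Xi^{1/2},\qquad P=I-(1+h/t)(I+hQ)^{-1}=h\,(Q-t^{-1}I)(I+hQ)^{-1}.$$
The last two factors commute. By (11) and $\|hQ\|=1$,
$$P\succeq\tfrac12(Q-t^{-1}I)\succeq0 .$$
Concavity of $\log\det$ gives
$$\psi_n-\psi_{n+1}\ge\operatorname{tr}\big((\Xi+u^2I)^{-1}(\Xi_n-\Xi_{n+1})\big)=\operatorname{tr}(JP),\qquad J=(I+u^2\Xi^{-1})^{-1}.$$

The number $1/\lambda$ is the least eigenvalue of
$$A^{1/2}(M+u^2t^{-1}I)A^{1/2}=Q^{-1}+u^2\Xi^{-1}.$$
Let $v$ be a corresponding unit eigenvector. Since $Q^{-1}\succeq I$, both $v^\top J^{-1}v$ and $v^\top Q^{-1}v$ are at most $1/\lambda$. By Cauchy–Schwarz, $J\succeq\lambda vv^\top$ and $v^\top Qv\ge\lambda$. Therefore
$$\psi_n-\psi_{n+1}\ge\lambda\,v^\top Pv\ge\tfrac12\lambda(\lambda-t^{-1})\ge\tfrac14(\lambda^2-t^{-2}).$$
Summing proves (14), because $\psi_0=d\log(1+3/u^2)$ and $\sum_nt_n^{-2}\le1$.

*Step 4: summation.* Let $k=n+1$ and $u=s\sqrt{t_k}$. Let $\Lambda'$ be the least number with $B_k\preceq\Lambda'(S_k+s^2I)$. By (11) and (12),
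$$\Lambda_n(s)\le2\Lambda'\le6/u^2 .$$
If $u\ge t_k^{-1/2}$, then $s\ge1/t_k$, so $M_k+s^2I\preceq B_k+2(S_k+s^2I)$. Testing on a vector that attains $\Lambda'$ gives $\lambda_k(u)\ge\Lambda'/(\Lambda'+2)$. Hence
$$1\wedge\Lambda_n(s)\le1\wedge2\Lambda'\le5\lambda_k(u).$$
Recall that $\Phi(\Lambda)=\Lambda^{1/4}(1\wedge\Lambda)^3$. Splitting the integral at $u=t_k^{-1/2}$ yields
$$\sqrt{t_k}\int_0^\infty\Phi(\Lambda_n(s))\,ds\le c\,t_k^{-1/4}+c\int_0^\infty u^{-1/2}(1\wedge u^{-2})\,\lambda_k(u)^2\,du .$$
Sum over $k$. The first terms contribute at most $cd$ by (12), and the integrals contribute at most $cd$ by (14). Together with (13), this proves the proposition. ∎

## 5. Proof of Theorem 1

### Cases (A) and (B)

Let $s_j=2^{-j}$ for $j\ge0$. For $n\ge N$, take the triple of Lemma 5 at $(n,s_j)$ and an independent $G'$. Put
$$T_{n,0}=W\big(F(Y)-F(Z)\big),\qquad T_{n,j}=W\big(F(Y)-F(Y+\sqrt3\,s_jG')\big)\quad(j\ge1).$$
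Define $T_{*,j}$ in the same way from the starred triple at $(N,s_j)$. Set $a_{n,j}=s_j\Phi(\Lambda_n(s_j))$. By (F1), (5) and Lemma 4, exactly as for (9),
$$\|T_{n,j}\|_2\le K_1a_{n,j},\qquad\|T_{*,j}\|_2\le K_1s_j\,(1\wedge\Lambda_N(s_j))^{1/2}. \tag{15}$$
If $F$ is globally Lipschitz, no factor of $w$ occurs, and (5) gives $K_1=c\,d^{15/2}\operatorname{Lip}(F)$.

Since $\Phi(\Lambda_n(s))$ is nonincreasing in $s$,
$$\sum_{n\ge N}\sum_{j\ge0}a_{n,j}\sqrt{c_n}\le2\mathcal S_N<\infty. \tag{16}$$

*Expectation.* Let $\Delta(s)=\mathbb EF(X+sG)-\mathbb EF(X_N+sG)$. For $j=0$, apply Lemma 6 to $F$ and note that $\mathbb E[WF(Z)]=0$. For $j\ge1$, apply it to $g(y)=F(y)-\mathbb EF(y+\sqrt3s_jG')$ and use $s_j^2+3s_j^2=s_{j-1}^2$. This gives
$$\mathbb ET_{*,j}+\sum_{n\ge N}\mathbb ET_{n,j}=\begin{cases}\Delta(1),&j=0,\\ \Delta(s_j)-\Delta(s_{j-1}),&j\ge1.\end{cases}$$
By (F1), $\Delta(s)\to\Delta(0)$ as $s\to0$. Hence, with absolute convergence,
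$$\mathbb EF(X)-\mathbb EF(X_N)=\sum_j\mathbb ET_{*,j}+\sum_{n\ge N}\sum_j\mathbb ET_{n,j}. \tag{17}$$

*The estimator.* Let $\zeta=(1-2^{-1/2})(1-2^{-1/(6d)})$, so that $\zeta\asymp1/d$. For $n\ge N$ and $j\ge0$, put
$$q_{n,j}=\zeta\,2^{-j/2}2^{-(n-N)/(6d)},\qquad p_{n,j}=\zeta\,a_{n,j}/\sqrt{c_n}.$$
The $q_{n,j}$ form a product of geometric laws. Since $\Lambda_n(s)\le s^{-2}$, we have $a_{n,j}\le2^{-j/2}$, and therefore $p_{n,j}\le q_{n,j}$. Define $R_N=R'+R''$ as follows.

1. Draw $j$ with probability $2^{-j-1}$ and set $R'=2^{j+1}T_{*,j}$.
2. Independently draw $(n,j)$ from $q$, and compute the cut-offs up to level $n+1$. With probability $p_{n,j}/q_{n,j}$, simulate $T_{n,j}$ and set $R''=T_{n,j}/p_{n,j}$. Otherwise set $R''=0$.

By (17), $R_N$ has the required mean. By (15) and (16),
$$\mathbb E(R')^2\le2K_1^2\sum_j2^{-j}\big(1\wedge4^j\|B_N\|\big),\qquad\mathbb E(R'')^2\le2K_1^2\zeta^{-1}\mathcal S_N .$$
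Both bounds are finite and tend to $0$ as $N\to\infty$.

*Cost.* Computing the cut-offs takes $O(N+d)$ expected steps. Simulating $X_N$ and $R'$ takes $O(c_N)$ expected steps. The simulation in item 2 takes at most
$$c\sum_{n,j}p_{n,j}c_n\le c\,\zeta\mathcal S_N$$
expected steps.

*The uniform bound.* Take $N=0$ in case (A). We have $c_0\le cd$ by (13), since $t_1\le6$ by (11). Proposition 7 then bounds the total expected number of steps by $cd$. It also gives $\mathbb ER_0^2\le c\,d^{15+1+3/2}\operatorname{Lip}(F)^2$. The vector $X_0$ has the same covariance as $X$, so $\operatorname{Var}F(X_0)\le\operatorname{Lip}(F)^2$. Undoing the scaling gives (1). The terms $F(X_0)$, $R'$ and $R''$ use at most $1+2+2$ values of $F$.

### Case (C)

Take $s=0$ and $B_n=4^{-n}I$. Orey's condition gives $\Lambda_n(0)\le K2^{-\alpha n}$. Since $m\ge2/\alpha$,
$$\Phi(\Lambda_n(0))\le K2^{-(1+\alpha/4)n}.$$
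Also $c_n\le K4^n$, as for every Lévy measure. Draw $n\ge N$ with geometric probabilities $p_n\propto2^{-(2+\alpha/4)(n-N)}$, and set
$$R_N=W_*F(Y_*)+W_nF(Y_n)/p_n .$$
Lemma 6 gives the required mean. The expected cost is finite because $\sum_np_nc_n<\infty$. By (9),
$$\mathbb ER_N^2\le K2^{-\alpha N}+K\sum_{n\ge N}2^{-\alpha n/4}\longrightarrow0 .$$
This proves Theorem 1. ∎

In case (C), Lemma 6 applied to bounded $g$ also shows that $X_N\to X$ in total variation.

## 6. Proof of Theorem 2

*Uniform bounds.* Near any point of $\Theta$, the function $(1+|y|^2)e^{-2\theta\cdot y}$ is at most $K\sum_ie^{-2\vartheta_i\cdot y}$, where the $\vartheta_i$ are the vertices of a small cube on which (2) holds. Apply Lemma 4 to $w(y)^4e^{-2\vartheta_i\cdot y}$ and use compactness to get
$$\sup_N\sup_{\theta\in\Theta}\mathbb E\big[(1+|X_N|^2)\,w(X_N)^4e^{-2\theta\cdot X_N}\big]<\infty. \tag{18}$$
Moreover,
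$$\kappa(\theta)-\kappa_N(\theta)=\int_{E_N}\big(e^{\theta\cdot x}-1-\theta\cdot x-\tfrac12(\theta\cdot x)^2\big)\,d\nu .$$
Thus $\kappa_N$ and $\nabla\kappa_N$ are uniformly bounded on $\Theta$, and converge uniformly to $\kappa$ and $\nabla\kappa$. It follows that, uniformly in $N$ and $\theta\in\Theta$,
$$\mathbb E|h_N(\theta,X_N)|^2\le K,\qquad\mathbb Eh_N(\theta,X_N)=\nabla v_N(\theta).$$
In particular the $v_N$ are uniformly Lipschitz. They are convex, being mixtures of exponentials of convex functions.

In cases (A) and (B), $F$ is continuous and $X_N\Rightarrow X$. In case (C), $X_N\to X$ in total variation. With the uniform integrability supplied by (18), this gives $v_N\to v$ pointwise, and hence uniformly on $\Theta$. Theorem 1 gives $\mathbb EF(X_N)\to\mathbb EF(X)$. Therefore
$$V_N^\circ:=\min_\Theta v_N-(\mathbb EF(X_N))^2\longrightarrow V_* .$$

*Adaptation.* We use the standard regret bound for projected gradient descent; see [19] for its use in importance sampling. Let $\theta^*$ minimise $v_N$ on $\Theta$, and put $d_k=\mathbb E|\theta_k-\theta^*|^2$. The projection is a contraction and $v_N$ is convex, so
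$$\mathbb Ev_N(\theta_{k-1})-\min_\Theta v_N\le\frac{\sqrt k}2(d_{k-1}-d_k)+\frac K{\sqrt k}.$$
Sum by parts, using $d_k\le\operatorname{diam}(\Theta)^2$. Since each $v_N(\theta_{k-1})$ is at least the minimum,
$$\mathbb E\Big|\frac1n\sum_{k\le n}v_N(\theta_{k-1})-\min_\Theta v_N\Big|\le\frac K{\sqrt n}\qquad\text{uniformly in }N. \tag{19}$$

*The limit law.* The variables
$$\eta_k=F(Y_k)e^{-\theta_{k-1}\cdot Y_k+\kappa_N(\theta_{k-1})}-\mathbb EF(X_N)$$
are martingale differences, with conditional variances $v_N(\theta_{k-1})-(\mathbb EF(X_N))^2$. Their conditional third absolute moments are uniformly bounded, because (18) bounds
$$\mathbb E\big[|F(X_N)|^3e^{-2\theta\cdot X_N+2\kappa_N(\theta)}\big].$$
We apply the central limit theorem for martingale arrays [15, Chapter 3]: convergence in probability of the summed conditional variances to a constant, together with Lyapunov's condition, implies asymptotic normality. By (19), $n^{-1/2}\sum_{k\le n}\eta_k$ converges to $\mathcal N(0,V_N^\circ)$ for fixed $N$, and to $\mathcal N(0,V_*)$ if $N(n)\to\infty$.

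The $R_{N,k}$ are i.i.d., are independent of the $\eta_k$, and have mean $\mathbb EF(X)-\mathbb EF(X_N)$. This proves unbiasedness. For fixed $N$, the ordinary central limit theorem gives the claim with
$$V_N=V_N^\circ+\operatorname{Var}R_N\longrightarrow V_* .$$
If $N(n)\to\infty$, their centred and normalised sum tends to $0$ in $L^2$.

Finally, $\int_{E_N^c}e^{\theta\cdot x}d\nu$ is bounded on $\Theta$. So the expected cost of one stage is bounded by a finite constant depending on $N$ but not on $k$ or $n$. Letting $N(n)$ grow slowly enough proves the last assertion. ∎

## 7. Proof of Theorem 3

A compound Poisson process with drift can be simulated exactly, so exclude that case. Normalise $\operatorname{Var}L_1=1$.

We use the stick-breaking representation [13, Theorem 1]. Let $u_i$ be i.i.d. uniform on $(0,1)$, and put $\ell_k=u_k\prod_{i<k}(1-u_i)$. Given $\ell=(\ell_k)$, let the $\xi_k$ be independent with the laws of $L_{\ell_k}$. Then
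$$\Big(L_1,\sup_{t\le1}L_t\Big)\overset d=\sum_{k\ge1}(\xi_k,\xi_k^+).$$
Define $X^{(k)}=(\xi_i/\sqrt{\ell_i})_{i\le k}$ and
$$F_k(y)=f\Big(\sum_{i\le k}\sqrt{\ell_i}\,(y_i,y_i^+)\Big)-f\Big(\sum_{i<k}\sqrt{\ell_i}\,(y_i,y_i^+)\Big).$$
Since $\sum_i\ell_i=1$,
$$\operatorname{Lip}(F_k)\le K,\qquad|F_k(y)|\le K\sqrt{\ell_k}\,|y|. \tag{20}$$
In this section constants do not depend on $k$ or $\ell$. Because $\mathbb E|\xi_k|\le K\mathbb E\sqrt{\ell_k}=K(2/3)^k$, the target expectation equals
$$f(0)+\sum_{k\ge1}\mathbb EF_k(X^{(k)}).$$

Choose $p,q,\eta$ with $\max(1,\beta)<p<q<2\eta<2$, and condition on $\ell$. Then $X^{(k)}$ is infinitely divisible in $\mathbb R^k$, with covariance $I$ and mean of norm at most $|\mathbb EL_1|$. For $r\le1$, its Lévy measure gives $\{|x|>r\}$ the mass
$$\sum_{i\le k}\ell_i\,\nu(|x|>r\sqrt{\ell_i})\le Kk\,r^{-p}.$$

Construct $T_{n,j}$ and $T_{*,j}$ for $(X^{(k)},F_k)$, with $N=0$ and $B_n=4^{-n}I$. Lemmas 4–6 use the normalisation only through $S_0\preceq I$, which holds here, so (17) remains valid. All operations reduce to operations on $\nu$, with an overhead polynomial in $k$.

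In Lemma 5 we now have $\mathbb E[|Z|^2\mid\mathcal G]\le Kk$. Using each of the two bounds in (20) together with (5),
$$\|T_{n,j}\|_2\le Kk^c\,(s_j\wedge\sqrt{\ell_k})\,\Phi(4^{j-n}),\qquad\|T_{*,j}\|_2\le Kk^c\,(s_j\wedge\sqrt{\ell_k}).$$
Furthermore,
$$s_j\wedge\sqrt{\ell_k}\le s_j^\eta\,\ell_k^{(1-\eta)/2},\qquad s_j^\eta\,\Phi(4^{j-n})\le2^{-\eta n-(\eta-1/2)|j-n|}.$$

Form $R'$ as in Section 5. For $R''$, draw $(n,j)\in\mathbb N_0\times\mathbb Z$ with probability proportional to $2^{-qn-(\eta-1/2)|j-n|}$. Return $T_{n,j}$ divided by this probability if $j\ge0$, and $0$ otherwise. Let
$$\hat F_k=F_k(X_0^{(k)})+R'+R'' .$$
By (17), $\hat F_k$ is conditionally unbiased for $\mathbb E[F_k(X^{(k)})\mid\ell]$. Since $1<q<2\eta$, the bounds above give
$$\mathbb E[\hat F_k^2\mid\ell]\le Kk^c\,\ell_k^{1-\eta}.$$
Since $p<q$, its expected cost is at most $Kk^c$.

Finally, $\mathbb E\ell_k^{1-\eta}=(2-\eta)^{-k}$. Draw $k\ge1$ with probability $P_k\propto(2-\eta)^{-k/2}$, generate $\ell_1,\dots,\ell_k$, and output $f(0)+\hat F_k/P_k$. This estimator is unbiased. Its variance and its expected cost are both bounded by $K\sum_kk^c(2-\eta)^{-k/2}<\infty$. ∎
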